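\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Sharp conditions in non-centered multidimensional renewal theory.\\ Application to Markov chains and to independent increments.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} {\small\it Guibourg and Herv\'e proved the renewal theorem for a random walk with drift in $\R^d$, $d\geq2$, when its Fourier data have regularity of order $m>\max(2,\frac{d-1}{2})$. We show that regularity in a single direction is enough, that the order can be lowered to $\max(1,\frac{d-1}{2})$ (with a logarithmic modulus if $d=3$), and that the convergence is uniform in the transverse variable. For additive functionals of $\rho$-mixing and of $V$-geometrically ergodic Markov chains we find the sharp tail conditions. They differ from the independent case by a factor $\log^2$ and $\log$ respectively. For independent increments we give an explicit necessary and sufficient condition.}

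\section{Introduction}

Let $(S_n)_{n\geq0}$ be a random walk in $\R^d$, $d\geq2$, with nonzero drift. Its renewal measure is $U(A)=\sum_{n\geq1}\P(S_n\in A)$. We write $x=(x_1,x')\in\R\times\R^{d-1}$, and we choose linear coordinates in which the drift is $e_1=(1,0)$ and the asymptotic covariance of $S_n'/\sqrt n$ is the identity. Far from the origin, $U$ is expected to behave like the heat kernel
$$G(x):=1_{\{x_1>0\}}\,(2\pi x_1)^{-p}\exp\Big(-\frac{\|x'\|^2}{2x_1}\Big),\qquad p:=\frac{d-1}{2}.$$
We say that a locally finite positive measure $U$ \emph{satisfies} (R) \emph{with constant} $c$ if, for every continuous compactly supported function $g$,
\begin{equation}\tag{R}
\lim_{\tau\to+\infty}\ \sup_{a:\,a_1=\tau}\ \tau^p\,\Big|\int g(x-a)\,U(dx)-c\,G(a)\int g(x)\,dx\Big|=0 .
\end{equation}
The question is how little one has to assume for (R) to hold. The following notation is used throughout.

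\smallskip
\noindent -\ $\varrho(x):=|x_1|+\|x'\|^2$, $\ D_Nx:=(Nx_1,\sqrt N x')$ and $w(t):=-it_1+\frac12\|t'\|^2$, so that $|w|\asymp\varrho$;\\
-\ $B_R$ is the open ball of radius $R$ centered at $0$, and $\Delta:=[0,1]^d$;\\
-\ a positive measure $\nu$ has total mass $|\nu|$, and $\|\nu\|_\Delta:=\sup_a\nu(a+\Delta)$; thus $\|\nu*\sigma\|_\Delta\leq|\nu|\,\|\sigma\|_\Delta$;\\
-\ $\hat h(t):=\int e^{-i\langle t,x\rangle}h(x)dx$, and $\cH$ is the set of Schwartz functions with $\hat h$ compactly supported;\\
-\ $A\lesssim B$ means $A\leq CB$ for some constant $C$, and a \emph{dyadic} number is one of $1,2,4,\ldots$

\medskip
\noindent{\it Independent increments.}\\[0.1cm]
After the work of Ney and Spitzer \cite{NS} and Doney \cite{Don}, Stam \cite{Stam} obtained the renewal theorem under a moment of order $m_d:=\max(2,p)$. See also Nagaev \cite{Nag}, and Carlsson and Wainger \cite{CW}. Berger \cite{Ber} treats walks on $\mathbb Z^d$ in general domains of attraction. In the Gaussian case he requires $d\leq3$, or a tail exponent larger than $p$ for the drift coordinate, or a pointwise bound on the law of the increments. All these conditions are only sufficient. A necessary and sufficient condition was found by Caravenna and Doney \cite{CD} for the related one-dimensional problem with infinite mean. We know of none for walks with drift in $\R^d$.

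\medskip
\noindent{\it Fourier's method.}\\[0.1cm]
The method goes back to Breiman \cite{Bre} for $d=1$ and to Babillot \cite{Bab} for $d\geq2$. Guibourg and Herv\'e \cite[Th.~1]{GH} put it in a form that needs no independence. They start from a decomposition $\E[f(X_n)e^{i\langle t,S_n\rangle}]=\lambda(t)^nL(t)+R_n(t)$, and assume that $\lambda$, $L$ and the remainder series are of class $C^m$ in all variables for some $m>m_d$. They obtain the limit along curves $a=\tau e_1+\sqrt\tau(\mathfrak A+o(1))$. This is the theorem that we improve.

\medskip
\noindent{\it Markov chains.}\\[0.1cm]
For $S_n=\xi(X_1)+\cdots+\xi(X_n)$ with $(X_n)$ strongly ergodic, \cite[Cor.~1]{GH} gives the renewal theorem under a moment of order $m_d+\varepsilon_0$ on $\xi$, for some $\varepsilon_0>0$. Finer expansions under stronger hypotheses are due to Fuh and Lai \cite{FL} and Uchiyama \cite{Uch}. In view of Stam's theorem, one might expect that $\varepsilon_0$ can be taken to be $0$. We shall see that this is false for $d\geq5$.

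\medskip
\noindent{\it The content of the paper.}\\[0.1cm]
Section~\ref{s2} proves Theorem~\ref{T1}, which contains \cite[Th.~1]{GH}. Only derivatives in $t_1$ are needed, of order $\max(1,p)$ for $\lambda$ and of order $p$ for the other terms. The order $p$ cannot be lowered.

Section~\ref{s3} deals with Markov chains. Theorem~\ref{T2} asks for a first moment of $\xi_1$ and a second moment of $\xi'$, and for nothing else if $d=2$. For $d\geq3$ it adds the condition
$$\pi(|\xi_1|>u)=o\big(u^{-p}\log^{-2}u\big)\quad\text{or}\quad|\xi_1|^p\log(2+|\xi_1|)\lesssim V,$$
in the $\rho$-mixing and the $V$-geometrically ergodic case respectively. Proposition~\ref{Pex} shows that both conditions are sharp.

Section~\ref{s4} treats nonlattice independent increments with $\E[\varrho(\xi)]<\infty$. Theorem~\ref{T3} states that (R) always holds for $d\leq3$, and that for $d\geq4$ it is equivalent to an explicit condition on the potential of one large jump.

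Several ideas are borrowed. The parabolic scaling and the dyadic decomposition of the appendix come from \cite{Bab,GH}. Isolating the contribution of short times is due to Garsia and Lamperti \cite{GL}. Truncating the jumps and cutting the path in two blocks are standard for local large deviations \cite{CD,Ber}. Counterexamples built on sparse atoms go back to Williamson \cite{Wil}, and the Wiener algebra is a classical tool of renewal theory \cite{Ess}.

\section{The renewal theorem under one-directional regularity (Fourier method)}\label{s2}

Let $(X_n,S_n)_{n\geq1}$ be any sequence of random variables with values in $E\times\R^d$. Let $f\geq0$ be a measurable function on $E$ with $\E[f(X_n)]<\infty$ for all $n$. Put
$$\nu_n(A):=\E[f(X_n)1_A(S_n)],\qquad U:=\sum_{n\geq1}\nu_n,\qquad E_n(t):=\E\big[f(X_n)e^{i\langle t,S_n\rangle}\big].$$

\noindent{\bf Hypothesis (F).} {\it On some ball $B_R$ we have $E_n=\lambda^nL+R_n$ for all $n\geq1$, where $\lambda$ and $L$ are measurable, $L$ is bounded and continuous at $0$, $L(0)\neq0$, and
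\begin{equation}\label{exp}
\lambda(t)=1-w(t)+o(|w(t)|)\qquad(t\to0).
\end{equation}
The series $\sum_nR_n$ converges uniformly on $B_R$, and $\sum_nE_n$ converges uniformly on every annulus $\{r<\|t\|<b\}$, $0<r<b$.}

\medskip
Let $s>0$ and let $O\subset\R^d$ be open. We write $u\in\cD^s(O)$ if the derivatives $\partial_1^ju$, $0\leq j\leq\lfloor s\rfloor$, are continuous and bounded on $O$, and if
$$\omega_u(r):=\sup\Big\{\big|\partial_1^{\lfloor s\rfloor}u(t+ve_1)-\partial_1^{\lfloor s\rfloor}u(t)\big|:\ |v|\leq r,\ [t,t+ve_1]\subset O\Big\}=o\big(r^{s-\lfloor s\rfloor}\big)$$
as $r\to0$. No derivative in $t'$ is involved.

\medskip
\noindent{\bf Hypothesis (D).} {\it The functions $L$ and $\sum_nR_n$ are in $\cD^p(B_R)$, and $\sum_nE_n$ is of class $\cD^p$ on every annulus. Moreover $\lambda\in\cD^{\max(1,p)}(B_R)$. If $d=3$, we also require $\omega_\lambda(r)=o(1/|\log r|)$.}

\begin{theo}\label{T1}
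Under Hypotheses {\bf (F)} and {\bf (D)}, the measure $U$ satisfies {\rm (R)} with constant $L(0)$.
\end{theo}

\begin{rem}
In \cite[Th.~1]{GH} the data are $C^m$ with $m>m_d$, the vector $\vec m=-i\nabla\lambda(0)$ is nonzero, and $\Sigma=-\mathrm{Hess}\,\lambda(0)$ is positive definite. Choose a linear map $T$ such that $T\vec m=e_1$ and the lower right $(d-1)\times(d-1)$ block of $T\Sigma T^*$ is the identity. Then $(X_n,TS_n)$ satisfies {\bf (F)}, by Taylor's formula, and {\bf (D)}. With $S=\Sigma^{-1/2}$ one has $|\det T|=\det S/\|S\vec m\|$ and $\|(T\mathfrak A)'\|=\min_{v\in\R}\|S(\mathfrak A-v\vec m)\|$. So (R) gives the conclusion of \cite{GH}, with the same constant.
\end{rem}

\begin{rem}
The order $p$ is optimal for every $d\geq2$. Take $f=1$ and $S_n=Y+T_n$, where $T_n$ has independent $\mathcal N(e_1,I)$ increments, $Y$ is independent of $(T_n)$, and $\P(Y=2^je_1)=c\,2^{-jp}$ for $j\geq1$. Then $\lambda$ is smooth, $R_n=0$, and $L(t)=c\sum_j2^{-jp}e^{i2^jt_1}$. This function is $C^s$ for all $s<p$. For even $d$ it is even H\"older of order $p$, so that {\bf (D)} holds with $O$ in place of $o$. But $\P(S_1\in2^je_1+\Delta)\gtrsim2^{-jp}$, so (R) fails by Proposition~\ref{Pred} below. We do not know whether the logarithm is needed when $d=3$.
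\end{rem}

\subsection{Reductions and Fourier techniques}

In this subsection and the next, only {\bf (F)} is assumed.

\smallskip
\noindent{\scriptsize$\bullet$} {\it The function $\lambda$.} After reducing $R$, we may suppose that $L\neq0$ and $|1-\lambda|\geq|w|/2$ on $B_R$. For $t\neq0$ the series $\sum_n\lambda(t)^nL(t)$ converges, so $|\lambda(t)|<1$. Put $m_N(t):=\min(N,1/|w(t)|)$ for $N\geq1$. The set $\{|w|\leq r\}$ has volume $Cr^{p+1}$. Hence $1/w$ is locally integrable, and for every bounded set $B$,
\begin{equation}\label{int}
\int_Bm_N^j\,dt\ \lesssim\ \begin{cases}1&\text{if }j<p+1,\\ \log(2N)&\text{if }j=p+1,\\ N^{j-p-1}&\text{if }j>p+1.\end{cases}
\end{equation}

\noindent{\scriptsize$\bullet$} {\it Test functions.} Fix a strictly positive $h_0\in\cH$, for instance the convolution of a Gaussian with $|h_1|^2$, where $0\neq h_1\in\cH$. It is enough to prove the limit in (R) for the functions $h=h_0e^{i\langle b,\cdot\rangle}$, $b\in\R^d$. Indeed, consider any sequence of points $a$ with $a_1=\tau\to\infty$ along which the bounded quantity $\tau^pG(a)$ converges. By L\'evy's continuity theorem the finite measures $\tau^ph_0(x)\,U(a+dx)$ converge weakly, and we integrate $g/h_0$ against them.

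\smallskip
\noindent{\scriptsize$\bullet$} {\it Integral decomposition.} Fix a smooth $\zeta:\R\to[0,1]$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Put
$$K_N(z):=\sum_{n\geq1}\zeta(n/N)z^n,\qquad P_N(z):=\sum_{n\geq1}\big(1-\zeta(n/N)\big)z^n .$$
Then $P_N$ is a polynomial, and $K_N(z)+P_N(z)=z/(1-z)$. Let $\chi\in C_c^\infty(B_{R/2})$ be equal to $1$ near $0$. For $h$ as above, set
$$u:=\chi\hat hL,\qquad r:=\chi\hat h\sum_nR_n+(1-\chi)\hat h\sum_nE_n .$$
The partial sums of $\sum\lambda^n$ are $O(1/|w|)$. So Fourier inversion and dominated convergence give
\begin{equation}\label{dec}
(2\pi)^d\int h(x-a)\,U(dx)=\int\big(uK_N(\lambda)+uP_N(\lambda)+r\big)\,e^{-i\langle t,a\rangle}dt .
\end{equation}
The case $h=h_0$ shows that $U$ is locally finite and that the left side converges absolutely. We shall take $a_1=\tau$ and $N=\delta\tau$, with $\delta\in(0,1)$ fixed and $\tau\to\infty$.

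\begin{lem}\label{Lsum}
Let $k\geq1$ and $j\geq0$ be integers. Uniformly in $N\geq1$:
\begin{enumerate}[(i)]
\item $|K_N(z)|\lesssim N(N|1-z|)^{-k}$ for $|z|<1$;
\item $|P_N^{(j)}(z)|\lesssim\min(N,|1-z|^{-1})^{j+1}$ for $|z|\leq1+1/N$.
\end{enumerate}
Moreover, fix $\psi\in C_c^\infty((\frac12,7))$, and let $\lambda$ be any measurable function with $|\lambda|\leq1$ and $|1-\lambda|\gtrsim|w|$ on a bounded set $B$. Then, uniformly in the integers $M\geq1$ and $0\leq j\leq M/2$,
\begin{equation}\label{block}
\int_B\Big|\sum_n\psi(n/M)\lambda(t)^{n-j}\Big|\,dt\lesssim M^{-p}.
\end{equation}
\end{lem}

\begin{proof}
The function $q(z):=(1-z)^kK_N(z)$ is a polynomial of degree at most $N+k$. Its coefficients are the $k$-th differences of $n\mapsto\zeta(n/N)$, hence are $O(N^{-k})$. Therefore $|q^{(l)}(z)|\lesssim N^{1-k+l}$ for $|z|\leq1+1/N$, which gives (i).

In (ii) the bound $N^{j+1}$ is obvious. If $N|1-z|\geq1$, differentiate $P_N(z)=z/(1-z)-q(z)(1-z)^{-k}$ with $k=j+1$. This gives $|P_N^{(j)}(z)|\lesssim|1-z|^{-j-1}\sum_{l\leq j}(N|1-z|)^{l-j}$.

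Finally, the sequence $n\mapsto\psi((n+j)/M)$ vanishes for $n\leq0$. The argument for (i) bounds the integrand in (\ref{block}) by $CM\min(1,(M|w|)^{-k})=CM^{1-k}m_M^k$. Apply (\ref{int}) with $k>p+1$.
\end{proof}

\subsection{Study of the main part}

\begin{lem}\label{Lmain}
For each $\delta\in(0,1)$, uniformly in $a$ with $a_1=\tau$,
$$(2\pi)^{-d}\int u\,K_{\delta\tau}(\lambda)\,e^{-i\langle t,a\rangle}dt=u(0)\,G(a)+o(\tau^{-p}).$$
\end{lem}

\begin{proof}
Put $t=D_\tau^{-1}s$ and $y=D_\tau^{-1}a$. The integral, multiplied by $\tau^p$, becomes
$$\int u(t)\,\tau^{-1}K_{\delta\tau}(\lambda(t))\,e^{-i\langle s,y\rangle}ds .$$
For fixed $s\neq0$ we have $\tau(1-\lambda(t))\to w(s)$ by (\ref{exp}). Since $(1-z)K_N(z)=\sum_n\big(\zeta(\frac nN)-\zeta(\frac{n-1}N)\big)z^n$, it follows that
$$\tau^{-1}K_{\delta\tau}(\lambda(t))\longrightarrow\Phi(s):=\frac1{w(s)}\int_0^\infty e^{-vw(s)}\,d\zeta(v/\delta).$$
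By Lemma~\ref{Lsum}(i), the left side is dominated by $C_\delta\min(|w(s)|^{-1},|w(s)|^{-k})$, which is integrable for $k>p+1$. So $u(t)\tau^{-1}K_{\delta\tau}(\lambda(t))\to u(0)\Phi(s)$ in $\L^1(ds)$.

If $w$ is replaced by $w+\varepsilon$, then $\Phi(s)$ becomes $\int e^{i\langle s,x\rangle}e^{-\varepsilon x_1}\zeta(x_1/\delta)G(x)dx$. Integration by parts shows that the same domination holds uniformly in $\varepsilon>0$. Inverting and letting $\varepsilon\to0$, we get $(2\pi)^{-d}\int\Phi(s)e^{-i\langle s,y\rangle}ds=\zeta(y_1/\delta)G(y)$. As $y_1=1$, this equals $G(y)=\tau^pG(a)$.
\end{proof}

The following consequence is the starting point of Sections~\ref{s3} and \ref{s4}.

\begin{pro}\label{Pred}
Assume {\bf (F)}. Suppose also that $R_n$ tends to $0$ geometrically fast, uniformly on $B_R$, and that $E_n$ does so on every annulus. Then, for each $\delta\in(0,1)$, the limit in {\rm (R)} holds with $c=L(0)$ when $U$ is replaced by $\sum_n\zeta(n/\delta\tau)\nu_n$. Consequently $U$ satisfies {\rm (R)} with constant $L(0)$ if
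\begin{equation}\label{short}
\lim_{\delta\to0}\ \limsup_{\tau\to\infty}\ \sup_{a_1=\tau}\ \tau^p\sum_{n\leq\delta\tau}\nu_n(a+\Delta)=0 .
\end{equation}
Conversely, {\rm (R)} with this constant implies $\sup_{a_1=\tau}\sum_{n\leq\tau/4}\nu_n(a+\Delta)=o(\tau^{-p})$.
\end{pro}

\begin{proof}
In the analogue of (\ref{dec}) for $\sum_n\zeta(n/\delta\tau)\nu_n$, the term $P_N$ is absent and the remainder is exponentially small in $\tau$. Lemma~\ref{Lmain} and the reduction to test functions give the first claim. The other two follow by subtraction, with $\delta=1/2$ for the converse.
\end{proof}

\subsection{Study of the error terms}

\begin{proof}[Proof of Theorem~\ref{T1}]
Fix an integer $k>p+1$. By (\ref{dec}) and Lemma~\ref{Lmain}, it suffices to show that, for $a_1=\tau$ and $N=\delta\tau$,
\begin{equation}\label{goal}
\Big|\int\big(uP_N(\lambda)+r\big)e^{-i\langle t,a\rangle}dt\Big|\leq C\delta^{k-p}\tau^{-p}+o(\tau^{-p}),
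\end{equation}
with $C$ independent of $\delta$.

{\it Smoothing in $t_1$.} Let $\vartheta\in C_c^\infty((-1,1))$ have integral $1$ and vanishing moments of orders $1,\ldots,k$. For $g\in\cD^s$, $s\leq k$, put
$$g^\tau(t):=\int g(t-ve_1/\tau)\,\vartheta(v)\,dv,\qquad\varepsilon_g:=\tau^{-\lfloor s\rfloor}\omega_g(1/\tau)=o(\tau^{-s}).$$
By Taylor's formula, $g(t-ve_1/\tau)$ is a polynomial in $v$ of degree at most $\lfloor s\rfloor$, up to an error $O(\varepsilon_g)$. For $j>\lfloor s\rfloor$ such polynomials are orthogonal to $\vartheta^{(j)}$, while for $j\leq\lfloor s\rfloor$ the function $\partial_1^jg^\tau$ is bounded. Thus, at distance more than $1/\tau$ from the boundary of the domain,
\begin{equation}\label{moll}
|g-g^\tau|\lesssim\varepsilon_g,\qquad\tau^{-j}|\partial_1^jg^\tau|\lesssim\tau^{-j}+\varepsilon_g\quad(0\leq j\leq k).
\end{equation}
The functions $u$ and $r$ are compactly supported and belong to $\cD^p(\R^d)$, so $\varepsilon_u+\varepsilon_r=o(\tau^{-p})$. Replacing $r$ by $r^\tau$ and integrating by parts $k$ times in $t_1$, we see that $r$ contributes $o(\tau^{-p})$ to (\ref{goal}). Also $\varepsilon_\lambda=o(1/\tau)$, and (\ref{int}) and {\bf (D)} give
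\begin{equation}\label{errs}
\int_{B_R}\big(\varepsilon_um_N+\varepsilon_\lambda m_N^2\big)\,dt=o(\tau^{-p}).
\end{equation}
Indeed $\int m_N\lesssim1$, while $\int m_N^2$ is $O(\tau^{1/2})$, $O(\log\tau)$ or $O(1)$ according as $d=2$, $d=3$ or $d\geq4$.

{\it Replacing $u$ and $\lambda$.} For large $\tau$ we work in $B_{3R/4}$, where $|\lambda-\lambda^\tau|\leq1/N$. Every $z$ in the segment $[\lambda(t),\lambda^\tau(t)]$ then satisfies $|z|\leq1+1/N$ and $\min(N,|1-z|^{-1})\lesssim m_N(t)$. By Lemma~\ref{Lsum}(ii),
$$|uP_N(\lambda)-u^\tau P_N(\lambda^\tau)|\lesssim\varepsilon_um_N+\varepsilon_\lambda m_N^2 .$$
By (\ref{errs}), we may therefore replace $uP_N(\lambda)$ by $u^\tau P_N(\lambda^\tau)$ in (\ref{goal}).

{\it Integration by parts.} It remains to bound the integral of $\tau^{-k}|\partial_1^k(u^\tau P_N(\lambda^\tau))|$. By the chain rule, (\ref{moll}) and Lemma~\ref{Lsum}(ii), this function is bounded by a finite sum of terms
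$$C\,m_N^{l+1}\,(\tau^{-j_0}+\varepsilon_u)\prod_{i=1}^l(\tau^{-j_i}+\varepsilon_\lambda),\qquad j_0\geq0,\quad j_1,\ldots,j_l\geq1,\quad j_0+\cdots+j_l=k .$$
Expand the product, and use $m_N\leq\tau$ and $\tau^{-j_i}+\varepsilon_\lambda\lesssim1/\tau$ for $i\geq1$. The terms containing $\varepsilon_u$ are $O(\varepsilon_um_N)$, and the other terms containing $\varepsilon_\lambda$ are $O(\varepsilon_\lambda m_N^2)$. Both kinds are covered by (\ref{errs}). The only remaining term is $\tau^{-k}m_N^{l+1}\lesssim\tau^{-k}m_N^{k+1}$. By (\ref{int}), its integral is $O(\tau^{-k}N^{k-p})=O(\delta^{k-p}\tau^{-p})$. This proves (\ref{goal}).
\end{proof}

\section{Applications to additive functionals of Markov chains}\label{s3}

Let $(X_n)_{n\geq0}$ be a Markov chain on a countably generated measurable space $E$, with kernel $Q$, invariant probability $\pi$ and initial law $\mu$. Let $\xi:E\to\R^d$ satisfy $\pi(\xi)=e_1$, and put $S_n=\xi(X_1)+\cdots+\xi(X_n)$. We write $S_{n,1}$ for the first coordinate of $S_n$, and we take $f=1$.

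We assume that $\xi$ is \emph{nonlattice} in the sense of \cite{HP,GH}. This rules out a relation $\xi(y)+\theta(y)-\theta(x)\in b+H$ holding for $Q(x,\cdot)$-almost every $y$ and all $x$ in a $\pi$-full absorbing set, with $\theta$ bounded and measurable, $b\in\R^d$, and $H\neq\R^d$ a closed subgroup.

The chain is \emph{$\rho$-mixing} if $Q^n$ converges in operator norm to $g\mapsto\pi(g)1$ on $\cB=\L^2(\pi)$. For $V:E\to[1,\infty)$, it is \emph{$V$-geometrically ergodic} if the same holds on the space $\cB$ of measurable functions with norm $\sup|g|/V$.

\medskip
\noindent{\bf Hypothesis H$_\rho$.} {\it The chain is $\rho$-mixing, $\mu=\pi$, and $\pi(\varrho(\xi))<\infty$. If $d\geq3$, then moreover $\pi(|\xi_1|>u)=o(u^{-p}\log^{-2}u)$ as $u\to\infty$.}

\medskip
\noindent{\bf Hypothesis H$_V$.} {\it The chain is $V$-geometrically ergodic, $\mu(V)<\infty$, and $\varrho(\xi)\lesssim V$. If $d\geq3$, then moreover $|\xi_1|^p\log(2+|\xi_1|)\lesssim V$.}

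\begin{theo}\label{T2}
Assume {\bf H$_\rho$} or {\bf H$_V$}. Then $S_n'/\sqrt n$ converges in law to a nondegenerate centered Gaussian vector. In the coordinates $x'$ which make its covariance the identity, $U$ satisfies {\rm (R)} with constant $1$.
\end{theo}

\begin{pro}\label{Pex}
Let $d\geq3$. In each of the following classes there is a stationary chain and a nonlattice $\xi$ with nonzero mean for which {\rm (R)} fails, already along the direction of the drift.
\begin{enumerate}[(a)]
\item The chain is reversible and $\rho$-mixing, $\pi(\varrho(\xi)+\|\xi\|^p)<\infty$, and $\pi(|\xi_1|>u)=O(u^{-p}\log^{-2}u)$.
\item The chain is $V$-geometrically ergodic and $\varrho(\xi)+\|\xi\|^p\varphi(\|\xi\|)\lesssim V$. Here $\varphi\geq1$ is any prescribed nondecreasing function with $\varphi(u)=o(\log u)$.
\end{enumerate}
\end{pro}

In particular, for $d\geq5$ one cannot take $\varepsilon_0=0$ in \cite[Cor.~1]{GH} for either model.

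\subsection{Spectral preliminaries}

Let $Q(t)g:=Q(e^{i\langle t,\xi\rangle}g)$, so that $E_n(t)=\mu(Q(t)^n1)$. We use two consequences of the Keller--Liverani theorem \cite{KL}, established for both spaces $\cB$ by Herv\'e and P\`ene \cite[Sect.~4, 5, 10]{HP}. They involve no moment of $\xi$ beyond the first, and centering $\xi$ only multiplies $Q(t)$ by a scalar of modulus one.
\begin{enumerate}[(S1)]
\item There are $R>0$, $\kappa<1$ and, for $t\in B_R$, numbers $\lambda(t)$ and projections $\Pi(t)$ such that $\lambda(t)\to1$ as $t\to0$ and $\sup_{t\in B_R}\|Q(t)^n-\lambda(t)^n\Pi(t)\|\lesssim\kappa^n$.
\item If $\xi$ is nonlattice, then for each compact $K\subset\R^d\setminus\{0\}$ there is $\kappa<1$ such that $\sup_{t\in K}\|Q(t)^n\|\lesssim\kappa^n$.
\end{enumerate}

The law of large numbers for $S_{n,1}$ and the central limit theorem for $S_n'$ hold under our hypotheses; see \cite[Sect.~2]{HP} and \cite[Th.~17.0.1]{MT}. Suppose that the limit variance vanished in a direction $b\neq0$. Then $\langle b,\xi'(X_1)\rangle$ would be of the form $g(X_0)-g(X_1)$ under $\P_\pi$ \cite[Prop.~2.3]{HP}. So $\langle b,S_n'\rangle$ would be tight, contradicting (S2). We may thus normalize the covariance, and then $\E[e^{i\langle s,D_n^{-1}S_n\rangle}]\to e^{-w(s)}$ locally uniformly.

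We now check {\bf (F)}, deducing the expansion of $\lambda$ from the limit theorem, in the spirit of \cite{HP}. Put $L(t)=\mu(\Pi(t)1)$, so that $E_n=\lambda^nL+O(\kappa^n)$. Letting first $t\to0$ and then $n\to\infty$ shows that $L(t)\to1=L(0)$. Now let $t\to0$ and $n=\lfloor1/\varrho(t)\rfloor$. We have
$$\max_{j\leq n}|\lambda(t)^j-e^{-jw(t)}|\longrightarrow0 .$$
For bounded $j$ both terms tend to $1$, and for large $j$ both are close to $E_j(t)$. So $z=\lambda(t)e^{w(t)}$ satisfies $\max_{j\leq n}|z^j-1|\to0$. From $z^n-1=(z-1)\sum_{j<n}z^j$ we get $z-1=o(1/n)$, which is (\ref{exp}). Hence Proposition~\ref{Pred} applies, and it remains to prove (\ref{short}).

Fix a positive $h\in\cH$ with $h\geq1_\Delta$. Set $\lambda=0$ and $\Pi=0$ outside $B_R$, with the convention $0^0=1$. On the support of $\hat h$ we then have $|\lambda|\leq1$ and $|1-\lambda|\gtrsim|w|$. The operators $\mathsf N_n:=Q(t)^n-\lambda^n\Pi$ satisfy $\|\mathsf N_n\|\lesssim\kappa^n$ there, for some $\kappa<1$, and
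\begin{equation}\label{key}
Q(t)^n=\lambda(t)^{n-j}Q(t)^j+\mathsf N_n-\lambda(t)^{n-j}\mathsf N_j\qquad(0\leq j\leq n).
\end{equation}
This identity lets us replace the eigenprojection by a power of $Q(t)$, which is dominated by a Markov kernel. That is how we avoid any loss in the exponent.

\subsection{Study of short times}

\begin{lem}\label{Ltwo}
For integers $M\geq1$ and $a_1=\tau>0$,
$$\sum_{4M\leq n<8M}\P(S_n\in a+\Delta)\lesssim M^{-p}q+M\kappa^{M/2},\qquad q:=\sup_{j\geq0,\ n\leq6M}\P(S_{j+n,1}-S_{j,1}\geq\tau/2).$$
\end{lem}

\begin{proof}
Each $n\in[4M,8M)$ can be written in at least $M$ ways as $n_1+n_2$ with $n_1,n_2\in[M,6M]$. If $S_n\in a+\Delta$, one of the two corresponding blocks has first coordinate at least $\tau/2$. We fix the length of that block, for which there are $O(M)$ choices, and we sum over the length of the other. Choose $\psi\geq1_{[1,6]}$ as in Lemma~\ref{Lsum}, and bound $1_\Delta$ by $h$. By Fourier inversion, this last sum is at most
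$$\int|\hat h(t)|\,\big|\Lambda_t(T(t)g_t)\big|\,dt,\qquad T(t):=\sum_n\psi(n/M)Q(t)^n .$$
If the large block is the first one, then $g_t=1$ and $\Lambda_t(g)=\E[1_{\{S_{n_1,1}\geq\tau/2\}}e^{i\langle t,S_{n_1}\rangle}g(X_{n_1})]$. If it is the second one, then $\Lambda_t=\mu$ and $g_t(x)=\E_x[1_{\{S_{n_2,1}\geq\tau/2\}}e^{i\langle t,S_{n_2}\rangle}]$.

In both cases $\Lambda_t$ and $g_t$ are uniformly bounded in $\cB'$ and $\cB$, and $|\Lambda_t(Q(t)^jg_t)|\leq q$ for every $j$. Take $j=\lfloor M/2\rfloor$ in (\ref{key}). Then
$$T(t)=\Big(\sum_n\psi(n/M)\lambda(t)^{n-j}\Big)Q(t)^j+O(M\kappa^{M/2}),$$
and (\ref{block}) concludes the proof.
\end{proof}

We shall need the following form of the Fuk--Nagaev inequality \cite{FN}. If $Y_1,\ldots,Y_n$ are adapted, $0\leq Y_i\leq b$, and each $Y_i$ has conditional mean at most $K$ given the past, then
\begin{equation}\label{FN}
\P(Y_1+\cdots+Y_n\geq u)\leq(eKn/u)^{u/b}.
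\end{equation}
Indeed $\E[e^{s\sum Y_i}]\leq\exp(nK(e^{sb}-1)/b)$, and one takes $e^{sb}=1+u/(nK)$. From now on $\gamma:=1/(2p+2)$, so that $u=\tau/2$ and $b=\gamma\tau$ give the exponent $p+1$.

Put $\Psi(u)=u$ if $d=2$. If $d\geq3$, put $\Psi(u)=u^p\log^2(2+u)$ under {\bf H$_\rho$}, and $\Psi(u)=u^p\log(2+u)$ under {\bf H$_V$}.

\begin{lem}\label{Ltail}
There is a function $\varepsilon(\tau)=o(1/\Psi(\tau))$ such that, for all $j\geq0$ and $n,\tau\geq1$,
$$\P\Big(\sum_{k=j+1}^{j+n}|\xi_1(X_k)|\geq\tau\Big)\lesssim(n/\tau)^{p+1}+n\,\varepsilon(\tau).$$
\end{lem}

\begin{proof}
{\it Under {\bf H$_\rho$}.} We have $\pi(|\xi_1|>u)=o(1/\Psi(u))$. We may assume $n\pi(|\xi_1|)\leq\tau/2$, since otherwise the bound is trivial. Let $Y_k=|\xi_1(X_k)|1_{\{|\xi_1(X_k)|\leq\tau\}}$; this truncation costs $n\pi(|\xi_1|>\tau)$. The $\rho$-mixing coefficients decay geometrically. So Shao's inequality \cite[Th.~1.1]{Shao} gives, for $r\geq2$,
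$$\E\Big|\sum_{k=1}^n(Y_k-\E Y_k)\Big|^r\lesssim(n\,\E Y_1^2)^{r/2}+n\,\E Y_1^r,$$
with a constant depending only on $r$ and on the chain. Take $r=2p+2$. Then $\E Y_1^2\lesssim\tau$ and $\E Y_1^r\leq\int_0^\tau ru^{r-1}\pi(|\xi_1|>u)du=o(\tau^r/\Psi(\tau))$. Markov's inequality gives the result.

{\it Under {\bf H$_V$}.} Choose $r$ with $Q^rV\leq V/2+\pi(V)$, and put $V_0=\sum_{i<r}2^{i/r}Q^iV$. Then $V_0\asymp V$ and $QV_0\leq2^{-1/r}(V_0+2\pi(V))$. So for some $\beta<1$ we have $QV_0\leq\beta V_0$ outside a sublevel set $\mathsf C$ of $V_0$. Let $T=\inf\{k\geq1:X_k\in\mathsf C\}$. By induction on $k$,
$$\E_x[V(X_k);\,k\leq T]\lesssim\beta^kV(x).$$
Put $Y=\sum_{k=1}^T|\xi_1(X_k)|$, so that $\sup_{x\in\mathsf C}\E_xY<\infty$, and let $b_\tau(x):=\Psi(\tau)\P_x(Y>\gamma\tau)$. If $Y>\gamma\tau$, then $|\xi_1(X_k)|>\gamma\tau/(2k^2)$ for some $k\leq T$. Since $\Psi(cu)\leq c^{p+1}\Psi(u)$ for $c\geq1$, this implies $\Psi(\tau)\lesssim k^{2p+2}V(X_k)$. Hence
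$$b_\tau(x)\lesssim\sum_{k\geq1}k^{2p+2}\,\E_x\big[V(X_k);\ k\leq T,\ |\xi_1(X_k)|>\gamma\tau/(2k^2)\big].$$
Thus $b_\tau\lesssim V$, and $b_\tau\to0$ pointwise. As $\mu Q^k\to\pi$ in $\cB'$, dominated convergence gives
\begin{equation}\label{eta}
\eta(\tau):=\sup_{k\geq0}\mu Q^k(b_\tau)\longrightarrow0 .
\end{equation}
Let $Y^{(k)}$ be the variable $Y$ computed from the path $(X_k,X_{k+1},\ldots)$. Cut the path after time $j$ at its successive visits to $\mathsf C$. On the event below, the first piece contributes at most $\gamma\tau\leq\tau/2$, and (\ref{FN}) applies to the next $n$ pieces, truncated at $\gamma\tau$. We obtain
\begin{equation}\label{nobig}
\P\Big(\sum_{k=j+1}^{j+n}|\xi_1(X_k)|\geq\tau,\ \max_{j\leq k<j+n}Y^{(k)}\leq\gamma\tau\Big)\lesssim(n/\tau)^{p+1}.
\end{equation}
Finally, $\P(\max_{j\leq k<j+n}Y^{(k)}>\gamma\tau)\leq n\eta(\tau)/\Psi(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
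We prove (\ref{short}). Let $a_1=\tau$ and $\ell=\lceil A\log\tau\rceil$, where $A$ is so large that $\sum_{M\geq\ell/8}M\kappa^{M/2}=o(\tau^{-p})$. Lemmas~\ref{Ltwo} and \ref{Ltail} give
$$\sum_{\ell<n\leq\delta\tau}\P(S_n\in a+\Delta)\lesssim\sum_{M\leq\delta\tau\ \rm dyadic}\big(M\tau^{-p-1}+M^{1-p}\varepsilon(\tau/2)\big)+o(\tau^{-p})\lesssim\delta\tau^{-p}+o(\tau^{-p}).$$
Here we used that $\sum_MM^{1-p}$ is $O(\tau^{1/2})$, $O(\log\tau)$ or $O(1)$ according as $d=2$, $d=3$ or $d\geq4$.

By Lemma~\ref{Ltail}, the times $n\leq\ell$ contribute $O(\ell^{p+2}\tau^{-p-1}+\ell^2\varepsilon(\tau))$. This is $o(\tau^{-p})$ if $d=2$ or if {\bf H$_\rho$} holds.

There remains the case of {\bf H$_V$} with $d\geq3$, where we have to gain a factor $\ell$. By (\ref{nobig}),
$$\sum_{n\leq\ell}\P(S_n\in a+\Delta)\leq o(\tau^{-p})+\sum_{n=1}^\ell\ \sum_{k=0}^\ell\E\big[1_{\{Y^{(k)}>\gamma\tau\}}h(S_{k+n}-a)\big].$$
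For fixed $n$, the inner sum is at most $\int|\hat h(t)|\,|\sum_{k=0}^\ell\mu(Q(t)^kg_t)|\,dt$, where $g_t(x)=\E_x[1_{\{Y>\gamma\tau\}}e^{i\langle t,S_n\rangle}]$. Since $|g_t|\leq b_\tau/\Psi(\tau)$, we have $\|g_t\|_{\cB}\lesssim1/\Psi(\tau)$, and $|\mu(Q(t)^kg_t)|\leq\eta(\tau)/\Psi(\tau)$ for all $k$. Fix $j$, and use (\ref{key}) for the terms with $k\geq j$. Partial sums of $\sum\lambda^k$ being $O(1/|w|)$, we get
$$\Big|\sum_{k=0}^\ell\mu(Q(t)^kg_t)\Big|\lesssim\frac{(j+1)\eta(\tau)+\kappa^j}{|w(t)|\,\Psi(\tau)} .$$
By (\ref{eta}), and since $j$ is arbitrary, the inner sum is $o(1/\Psi(\tau))$, uniformly in $n$ and $a$. The double sum is therefore $o(\ell/\Psi(\tau))=o(\tau^{-p})$.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Proposition~\ref{Pex}]
In both examples $X_n=(Z_n,Y_n)$. Here $(Z_n)$ is a stationary chain on a countable set containing a state $0$, and $(Y_n)$ is an independent i.i.d.\ sequence with law $\mathcal N(e_1,I)$. We set $\xi(0,y)=y$, and $\xi(z,y)=\tau_je_1$ if $z$ is the $j$-th \emph{marked} state. Otherwise $\xi=0$. The mean of $\xi$ is a positive multiple of $e_1$, and the normalization is a diagonal change of coordinates.

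In both examples $Z$ can stay at $0$. A lattice relation would therefore give $y+\theta(0,y)-\theta(0,\tilde y)\in b+H$ for almost all $(y,\tilde y)$. Then $\theta(0,\cdot)$, and hence $y$, would be almost everywhere constant modulo the null set $H$. So $\xi$ is nonlattice. Since (R) implies $U(\{\tau e_1\})=o(\tau^{-p})$, it suffices to contradict this estimate.

(a) Let $Z$ move on $\{0,1,2,\ldots\}$ by $+1$ with probability $1/3$ and by $-1$ with probability $2/3$, a step down from $0$ being replaced by staying at $0$. It is reversible for the law $2^{-z-1}$, and geometrically ergodic with drift function $2^{z/2}$. It is thus $\rho$-mixing \cite[Th.~2.1]{RR}, and so is $X$. Mark the states $n_j=4^j$, $j\geq2$, and define $\tau_j$ by $\tau_j^p=2^{n_j}/n_j^2$. The moment and tail conditions follow from $\sum n_j^{-2}<\infty$ and $\log\tau_j\asymp n_j$.

Write $n=n_j$, and note that $2^z$ is harmonic for $Z$ away from $0$. From $z\in(n/2,n)$, the chain reaches $n$ before $n/2$ with probability at least $2^{z-n-1}$. So the stationary chain starts in $(n/2,n)$ and reaches $n$ before $n/2$ with probability at least $(n/2-1)2^{-n-2}$. With conditional probability at least $1/3$, it then reaches $n/2$ without returning to $n$. On this event $S_k=\tau_je_1$ for at least $n/2$ values of $k$. Hence $U(\{\tau_je_1\})\gtrsim n^22^{-n}=\tau_j^{-p}$.

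(b) Choose $\tau_j\geq2$ increasing with $\log\tau_j\geq j^3\varphi(\tau_j)$, and let $n_j=\lceil\log_2(\tau_j^p\varphi(\tau_j))\rceil$. The states of $Z$ are $0$ and the pairs $(j,i)$ with $1\leq i\leq n_j$; the marked states are the $(j,n_j)$. From $0$ the chain jumps to $(j,n_j)$ with probability $j^{-2}2^{-n_j}$, and otherwise it stays at $0$. From $(j,i)$ it moves to $(j,i-1)$, where $(j,0):=0$.

The function $V_0(j,i)=2^i$ is halved at each step outside $0$, and its mean after one step from $0$ is finite. So $Z$ is $V_0$-geometrically ergodic \cite[Th.~16.0.1]{MT}, and $X$ is $V$-geometrically ergodic for $V(z,y)=V_0(z)+e^{\|y\|}$. The required domination of $\xi$ is clear. If $Z_0=0$ and $Z_1=(j,n_j)$, then $S_1=\cdots=S_{n_j}=\tau_je_1$. Hence $U(\{\tau_je_1\})\gtrsim n_jj^{-2}2^{-n_j}\gtrsim j\,\tau_j^{-p}$.
\end{proof}

\section{Application to independent increments}\label{s4}

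Let $S_n$ have i.i.d.\ increments distributed as $\xi$, with law $F$ and characteristic function $\phi$. We write $F^n$ for convolution powers. It is convenient, and harmless for (R), to put $U=\sum_{n\geq0}F^n$.

\medskip
\noindent{\bf Hypothesis H$_{ind}$.} {\it We have $\E[\varrho(\xi)]<\infty$ and $\E[\xi]=e_1$, the covariance of $\xi'$ is the identity, and $|\phi(t)|<1$ for $t\neq0$.}

\medskip
Define the truncated moments $\alpha(u):=\E[\xi_1;\varrho(\xi)\leq u]$ and $\Gamma(u):=\E[\xi'\xi'^*;\varrho(\xi)\leq u]$. Fix $u_0\geq1$ such that $|\alpha(u)-1|\leq\frac12$ and $\|\Gamma(u)-I\|\leq\frac12$ for $u\geq u_0$, and put
$$W(x):=1_{\{x_1\geq u_0\}}\ x_1^{1-p}\exp\Big(-\frac{\alpha(x_1)\,\langle\Gamma(x_1)^{-1}x',x'\rangle}{2x_1}\Big).$$

\begin{theo}\label{T3}
Assume {\bf H$_{ind}$}. If $d=2$ or $3$, then $U$ satisfies {\rm (R)} with constant $1$. If $d\geq4$, then $U$ satisfies {\rm (R)} with constant $1$ if and only if
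\begin{equation}\label{crit}
\sup_{a\in\R^d}\E\big[W(a-\xi);\ \xi_1>\tau\big]=o(\tau^{-p})\qquad(\tau\to\infty).
\end{equation}
\end{theo}

\begin{rem}\label{Rlog}
As $W$ is bounded, the one-sided condition $\P(\xi_1>\tau)=o(\tau^{-p})$ implies (\ref{crit}). If $\E[\varrho(\xi)\log(2+\varrho(\xi))]<\infty$, one may replace $W$ by $1_{\{x_1\geq1\}}x_1^{1-p}e^{-\|x'\|^2/2x_1}$; see the end of the appendix. The criterion characterizes the uniform statement (R). We do not characterize convergence along the single ray $\tau e_1$.
\end{rem}

For example, let $d\geq6$, let $\xi'$ be Gaussian, and let $\xi_1\geq0$ be independent of $\xi'$, with a density comparable to $u^{-1-\beta}$ at infinity, $\beta>1$. Since $x_1^{1-p}$ is integrable at infinity, the left side of (\ref{crit}) is comparable to $\tau^{-1-\beta}$. So (R) holds exactly when $\beta>p-1$, whereas a moment of order $p$ requires $\beta>p$.

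The kernel $W$ enters only through the next statement, which is proved in Appendix~\ref{app}.

\begin{pro}\label{Pker}
Assume {\bf H$_{ind}$} and $d\geq4$. Then $\|\nu*U*U\|_\Delta\asymp\sup_a(\nu*W)(a)$, uniformly over all finite positive measures $\nu$.
\end{pro}

\subsection{Preliminary bounds}

If $\varrho(t)\varrho(x)\leq r$, then $|e^{i\langle t,x\rangle}-1-i\langle t,x\rangle+\frac12\langle t',x'\rangle^2|\lesssim\min(r,r^{3/2})$. By dominated convergence, $\phi$ satisfies (\ref{exp}). So Proposition~\ref{Pred} applies with $\lambda=\phi$ and $L=1$. Fourier inversion and (\ref{block}) give
\begin{equation}\label{conc}
\Big\|\sum_{M\leq n\leq6M}F^n\Big\|_\Delta\lesssim M^{-p}.
\end{equation}
Let $F_0\leq F$ be a positive measure. Let $A_n$ be sets such that $x+y\in a+\Delta$ and $4M\leq n_1+n_2<8M$ imply $x\in A_{n_1}$ or $y\in A_{n_2}$. Cutting in two blocks as in Lemma~\ref{Ltwo}, and using independence and (\ref{conc}), we get
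\begin{equation}\label{two}
\sum_{4M\leq n<8M}F_0^n(a+\Delta)\lesssim M^{-p}\max_{n\leq6M}F_0^n(A_n).
\end{equation}

\begin{lem}\label{LUU}
If $d\geq3$, then $\|U*U\|_\Delta<\infty$.
\end{lem}

\begin{proof}
Let $c_M=\max_{n\leq6M}\P(|S_{n,1}-n|\geq M)$ and $Z=\xi_1-1$. Truncation at $M$ and Chebyshev's inequality give $c_M\lesssim M\P(|Z|>M)+M^{-1}\E[Z^2;|Z|\leq M]$ for large $M$. Since $\E|Z|<\infty$, the sum of $c_M$ over dyadic $M$ is finite.

If $a_1\notin[M,10M]$, then (\ref{two}) applies with $F_0=F$ and $A_n=\{|x_1-n|\geq M\}$. Otherwise we use (\ref{conc}). Since $U*U=\sum_{n\geq0}(n+1)F^n$ and $p\geq1$,
$$U*U(a+\Delta)\lesssim1+\sum_{M\ \rm dyadic}M^{1-p}\big(c_M+1_{[M,10M]}(a_1)\big)\lesssim1.\qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}

Let $F_\tau$ be the restriction of $F$ to $\{x_1>\tau\}$, so that $|F_\tau|=o(1/\tau)$. Put
$$\mathsf A_\tau:=F_\tau*U*U=\sum_{n\geq1}nF_\tau*F^{n-1}.$$
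For $d\geq4$, Proposition~\ref{Pker} shows that (\ref{crit}) is equivalent to $\|\mathsf A_\tau\|_\Delta=o(\tau^{-p})$.

\smallskip
{\it Sufficiency.} Let $a_1=\tau$ and $F_0=F-F_{\gamma\tau}$. Applying (\ref{FN}) to the positive parts of the truncated steps gives $F_0^n(x_1\geq\tau/2)\lesssim(n/\tau)^{p+1}$. We use this bound directly for $n\leq3$, and through (\ref{two}) with $A_n=\{x_1\geq\tau/2\}$ for $n\geq4$. It yields $\sum_{n\leq\delta\tau}F_0^n(a+\Delta)\lesssim\delta\tau^{-p}$. Since $F^n\leq F_0^n+nF_{\gamma\tau}*F^{n-1}$,
$$\sum_{1\leq n\leq\delta\tau}F^n(a+\Delta)\lesssim\delta\tau^{-p}+\Big\|F_{\gamma\tau}*\sum_{1\leq n\leq\tau}nF^{n-1}\Big\|_\Delta .$$
If $d=2$, the last norm is $o(1/\tau)\,O(\tau^{1/2})$ by (\ref{conc}). If $d=3$, it is $o(1/\tau)$ by Lemma~\ref{LUU}. If $d\geq4$, it is at most $\|\mathsf A_{\gamma\tau}\|_\Delta$. In each case it is $o(\tau^{-p})$, and (\ref{short}) follows.

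\smallskip
{\it Necessity.} Let $d\geq4$ and assume (R). By Lemma~\ref{LUU}, $\|\mathsf A_\tau\|_\Delta$ is finite. It is therefore enough to prove that, uniformly in $a$,
\begin{equation}\label{boot}
\mathsf A_\tau(a+\Delta)\leq o(\tau^{-p})+o(1)\,\|\mathsf A_\tau\|_\Delta .
\end{equation}

Suppose first that $a_1\geq\tau/4$, and put $N=\tau/16$. By (\ref{conc}), the terms $n>N$ of $\mathsf A_\tau$ contribute $O(|F_\tau|N^{1-p})=o(\tau^{-p})$. Let $J$ be the number of steps, among the first $n$, whose first coordinate exceeds $\tau$. Then $nF_\tau*F^{n-1}(B)=\E[J;S_n\in B]$, and $J\leq1+J(J-1)$. Hence
$$\sum_{1\leq n\leq N}nF_\tau*F^{n-1}\leq\sum_{1\leq n\leq N}F^n+\sum_{2\leq n\leq N}n(n-1)F_\tau^2*F^{n-2}\leq\sum_{1\leq n\leq N}F^n+NF_\tau*\mathsf A_\tau .$$
By the converse part of Proposition~\ref{Pred}, the first term on the right gives mass $o(\tau^{-p})$ to $a+\Delta$. Since $N|F_\tau|\to0$, we obtain (\ref{boot}).

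Suppose now that $a_1<\tau/4$, with $\tau\geq4$. If $x+y+z\in a+\Delta$ and $x_1>\tau$, then $y$ or $z$ lies in the half-space $H=\{x_1<-\tau/4\}$. Let $\sigma_\tau$ be the (defective) law of the position of the walk when it first enters $H$. By the strong Markov property, the restriction of $U$ to $H$ is at most $\sigma_\tau*U$. So $\mathsf A_\tau(a+\Delta)\leq2|\sigma_\tau|\,\|\mathsf A_\tau\|_\Delta$. As $S_{n,1}\to+\infty$ almost surely, $|\sigma_\tau|\to0$, and (\ref{boot}) holds again. \qed

\appendix
\section{Proof of Proposition~\ref{Pker}}\label{app}

Here $p>1$, and we write $\cF g(t)=\int e^{i\langle t,x\rangle}g(x)dx$. Let $\theta=(\alpha,\Gamma)$ range over the compact convex set where $\Gamma$ is symmetric, $|\alpha-1|\leq\frac12$ and $\|\Gamma-I\|\leq\frac12$. The path $\theta(u)=(\alpha(u),\Gamma(u))$, $u\geq u_0$, has finite total variation because $\E[\varrho(\xi)]<\infty$. Put $w_\theta(t)=-i\alpha t_1+\frac12\langle\Gamma t',t'\rangle$ and
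$$H_\theta(x)=1_{\{x_1>0\}}\,\frac{x_1}{\alpha^2\sqrt{\det\Gamma}}\Big(\frac{\alpha}{2\pi x_1}\Big)^{p}\exp\Big(-\frac{\alpha\langle\Gamma^{-1}x',x'\rangle}{2x_1}\Big).$$
This is the density of the measure $\int_0^\infty v\,\delta_{\alpha v}\otimes\mathcal N(0,v\Gamma)\,dv$. The function $w^{-2}$ is locally integrable. So Abel summation and dominated convergence give $\cF H_\theta=w_\theta^{-2}$ and $\cF(U*U)=(1-\phi)^{-2}$ in the sense of distributions. Note that $W\asymp\widetilde W$, where $\widetilde W(x):=1_{\{x_1\geq u_0\}}H_{\theta(x_1)}(x)$.

\subsection{Negligible kernels}

Set $[\nu]:=\sup_{N\geq1}\sup_aN^{1-p}\nu(a+D_N\Delta)$. We claim that
\begin{equation}\label{box}
[\nu]\lesssim\sup(\nu*W)\qquad\text{and}\qquad[\nu]\lesssim\|\nu*U*U\|_\Delta .
\end{equation}
Indeed, let $b=a+(u_0+1)Ne_1$. For $x\in a+D_N\Delta$, the point $y=b-x$ satisfies $y_1\asymp N$, $y_1\geq u_0$ and $\|y'\|\lesssim\sqrt N$. Thus $W(y)\gtrsim N^{1-p}$, which gives the first bound. For large $N$, Proposition~\ref{Pred} with $\delta=1/2$ gives $\sum_{n\geq y_1/4}F^n(y+\Delta)\gtrsim N^{-p}$, whence $U*U(y+\Delta)\gtrsim N^{1-p}$. For bounded $N$ we use $\nu\leq\nu*U*U$. This gives the second bound.

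Call a function $e$ \emph{negligible} if $\sup|\nu*e|\lesssim[\nu]$ for all finite positive $\nu$. For a function $g$, put $g_{[N]}(x)=N^{1-p}g(D_N^{-1}x)$. Then $\cF g_{[N]}(t)=N^2\cF g(D_Nt)$ and $(H_\theta)_{[N]}=H_\theta$. Tiling $\R^d$ by translates of $D_N\Delta$ shows that, uniformly in $N\geq1$,
\begin{equation}\label{negl}
|g(x)|\leq(1+\|x\|)^{-d-1}\quad\Longrightarrow\quad\sup|\nu*g_{[N]}*\beta|\lesssim[\nu]\,\|\beta\|_{TV}
\end{equation}
for every complex measure $\beta$.

Let $\chi\in C_c^\infty(\R^d)$ be equal to $1$ near $0$, and let $N_0\geq u_0$ be a dyadic number to be chosen below. Put
$$\Xi:=\cF^{-1}\big(\chi(D_{N_0}\cdot)(1-\phi)^{-2}\big).$$
This is the convolution of $U*U$ with a Schwartz function, so $\sup|\nu*\Xi|\lesssim\|\nu*U*U\|_\Delta$. Conversely, take a positive $h\in\cH$ with $\cF h$ supported in the set where $\chi(D_{N_0}\cdot)=1$. Then $U*U*h=\Xi*h$, so $\|\nu*U*U\|_\Delta\lesssim\sup|\nu*\Xi|$. In view of (\ref{box}), {\it it suffices to prove that $\Xi-\widetilde W$ is negligible.}

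We pass through two intermediate kernels. Below, $N$ runs over the dyadic numbers $N\geq N_0$, and $\psi(t):=\chi(t)-\chi(D_2t)$. Define
$$\Xi_1:=\cF^{-1}\Big(\sum_N\psi(D_N\cdot)\,w_{\theta(N)}^{-2}\Big),\qquad W_1(x):=\sum_N1_{\{N\leq x_1<2N\}}H_{\theta(N)}(x).$$

\subsection{The three differences}

\noindent{\it The difference $\Xi-\Xi_1$.} Put $s=D_Nt$ and $Y=D_N^{-1}\xi$. Since $\E[\xi']=0$, we have $N(1-\phi(t))=w_{\theta(N)}(s)-e_N(s)$, where
$$e_N(s)=N\,\E\Big[e^{i\langle s,Y\rangle}-1-i\langle s',Y'\rangle-1_{\{\varrho(Y)\leq1\}}\big(is_1Y_1-\tfrac12\langle s',Y'\rangle^2\big)\Big].$$
Let $\tilde\psi\in C_c^\infty(\R^d\setminus\{0\})$ be equal to $1$ on the support of $\psi$, and put $b_N=\tilde\psi\,e_N/w_{\theta(N)}$. We estimate $b_N$ in the Wiener algebra $\mathcal A=\cF\L^1$.

If $\varrho(Y)\leq1$, the expression in brackets and its $s$-derivatives of order at most $d+1$ are $O(\varrho(Y)^{3/2})$ on the support of $\tilde\psi$. If $\varrho(Y)>1$, we estimate its terms separately, noting that multiplication by $e^{i\langle s,Y\rangle}$ is an isometry of $\mathcal A$. Therefore
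$$\|b_N\|_{\mathcal A}\lesssim\eta_N:=N\,\E\big[\min(\varrho(Y)^{3/2},\varrho(Y)^{1/2})\big].$$
As $\varrho(Y)=\varrho(\xi)/N$, summing two geometric series gives $\sum_N\eta_N\lesssim\E[\varrho(\xi)]<\infty$. We now choose $N_0$ so that $\|b_N\|_{\mathcal A}\leq1/2$ for $N\geq N_0$. Then
$$\cF(\Xi-\Xi_1)(t)=\sum_NN^2\Big(\psi\,w_{\theta(N)}^{-2}\,\big[(1-b_N)^{-2}-1\big]\Big)(D_Nt),$$
the series converging in $\L^1$. The functions $\psi w_\theta^{-2}$ form a bounded subset of the Schwartz space. The factor in square brackets has norm $O(\eta_N)$ in $\mathcal A$, and this norm is invariant under dilations. By (\ref{negl}), $\Xi-\Xi_1$ is negligible.

\medskip
\noindent{\it The difference $\widetilde W-W_1$.} On $\{N\leq x_1<2N\}$ it is bounded by $Cv_NN^{1-p}e^{-c\|x'\|^2/N}$, where $v_N$ is the variation of $\theta(\cdot)$ on $[N,2N]$. Since $\sum_Nv_N<\infty$, (\ref{negl}) applies. It applies as well to the remaining part, which is supported in $\{u_0\leq x_1<N_0\}$.

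\medskip
\noindent{\it The difference $W_1-\Xi_1$.} Put $g_\theta=1_{\{x_1\geq1\}}H_\theta-\cF^{-1}(\chi w_\theta^{-2})$. By homogeneity,
$$(g_\theta)_{[N]}=1_{\{x_1\geq N\}}H_\theta-\cF^{-1}\big(\chi(D_N\cdot)w_\theta^{-2}\big).$$
Summation by parts in the definitions of $W_1$ and $\Xi_1$ therefore gives
$$W_1-\Xi_1=(g_{\theta(N_0)})_{[N_0]}+\sum_{N>N_0}\big(g_{\theta(N)}-g_{\theta(N/2)}\big)_{[N]} .$$
As $\theta(\cdot)$ has finite variation, (\ref{negl}) shows that this is negligible, provided that
\begin{equation}\label{gth}
|g_\theta(x)|+|\nabla_\theta g_\theta(x)|\lesssim(1+\|x\|)^{-d-1}.
\end{equation}
To prove (\ref{gth}) we may replace $1_{\{x_1\geq1\}}$ by $\zeta(x_1)$, since the change is supported in $\{\frac12\leq x_1\leq1\}$ and has Gaussian decay. After this change,
$$\cF g_\theta=(1-\chi)\,w_\theta^{-2}-\int_0^\infty(1-\zeta(\alpha v))\,v\,e^{-vw_\theta}dv,$$
which is smooth in $(t,\theta)$. Outside the support of $\chi$, integration by parts gives, for every $j\geq2$,
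$$\cF g_\theta=w_\theta^{-j}\int_0^\infty\frac{d^j}{dv^j}\big(\zeta(\alpha v)v\big)\,e^{-vw_\theta}dv .$$
The last integrand vanishes unless $\frac12\leq\alpha v\leq1$, and $\mathrm{Re}\,w_\theta\geq0$. Hence $\cF g_\theta$ and its $\theta$-derivatives are bounded in the Schwartz space. This proves (\ref{gth}), and with it Proposition~\ref{Pker}. \qed

\medskip
Finally, suppose that $\E[\varrho(\xi)\log(2+\varrho(\xi))]<\infty$. Then
$$\sum_N\ \sup_{u\geq N}\|\theta(u)-(1,I)\|\lesssim\sum_N\E[\varrho(\xi);\varrho(\xi)>N]<\infty,$$
so $\widetilde W-1_{\{x_1\geq1\}}H_{(1,I)}$ is negligible. The first bound in (\ref{box}) also holds for the kernel $1_{\{x_1\geq1\}}H_{(1,I)}$. This justifies the simpler criterion of Remark~\ref{Rlog}.

\end{document}
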